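\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,top=3.2cm,bottom=3.2cm,left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{hyperref}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\z}{\zeta}
\newcommand{\La}{\Lambda}
\renewcommand{\phi}{\varphi}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A characterization of smooth John and uniform domains\\ in generalized Siegel boundaries}
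\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\R^3$ carry the Carnot--Carath\'eodory distance of $X=\p_x+|z|^{2m}y\p_t$ and $Y=\p_y-|z|^{2m}x\p_t$. For integer $m$, Monti and Morbidelli showed that a smooth bounded domain is uniform and has Ahlfors regular boundary if it is flat enough at its characteristic points on the $t$-axis. For every real $m>0$, we find necessary and sufficient conditions for a smooth bounded domain to be John, to be uniform, to be NTA, and to have Ahlfors regular boundary. When $m$ is an integer, the first three properties are decided by the jets of order $4m$ of the boundary, and this order is optimal.
\end{abstract}

\section{Introduction}

Fix a real number $m>0$, write the points of $\R^3=\C\times\R$ as $(x,y,t)=(z,t)$, and let
\begin{equation}\label{fields}
X=\p_x+|z|^{2m}y\,\p_t,\qquad Y=\p_y-|z|^{2m}x\,\p_t .
\end{equation}
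These vector fields span the complex tangent planes to the boundary of the generalized Siegel domain $\{\operatorname{Im}z_2>|z_1|^{2m+2}/(2m+2)\}\subset\C^2$. We denote by $d$ their Carnot--Carath\'eodory distance and by $B(p,r)$ its balls. Our aim is to decide which smooth bounded domains of $(\R^3,d)$ are John, uniform or non-tangentially accessible (NTA), see Definitions~\ref{defjohn} and~\ref{defunif}, and which have an Ahlfors regular boundary.

Much of the analysis of H\"ormander vector fields on domains rests on these properties. The John condition yields Sobolev--Poincar\'e inequalities \cite{GN96,HK}, uniformity yields extension theorems \cite{GN98}, Ahlfors regularity enters the description of traces \cite{DGN}, and NTA domains are the setting for boundary Harnack principles \cite{JK,CG98}.

Smoothness of the boundary does not imply any of them. The obstruction comes from the characteristic points, where both $X$ and $Y$ are tangent to the boundary. Monti and Morbidelli proved that $C^{1,1}$ domains in Carnot groups of step two are NTA \cite{MM05a}, and so are smooth domains without characteristic points for general H\"ormander systems \cite{MM05b}. At characteristic points of higher step, they gave sufficient conditions for groups of step three \cite{MM05a} and for diagonal vector fields \cite{MM04,MM05b}.

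The closest earlier work is their paper \cite{MM}, which deals with \eqref{fields}. There, a smooth bounded domain is called $m$-admissible if near each characteristic point its boundary is a graph $t=\phi(z)$ with
\begin{equation}\label{adm}
|D^l\phi(z)|\le C|z|^{2m+2-l},\qquad l=1,2,3 .
\end{equation}
The main results of \cite{MM} state that, for $m\in\N$, such a domain is uniform (indeed NTA) and its boundary is Ahlfors regular. We shall see that \eqref{adm} is not necessary, and we find the conditions that are.

Let $\Omega\subset\R^3$ be a bounded connected open set with $C^{1,1}$ boundary. We call a characteristic point of $\p\Omega$ \emph{axial} if it lies on the $t$-axis. Vertical translations, rotations about the $t$-axis and the map $(x,y,t)\mapsto(x,-y,-t)$ are isometries of $d$. Using them, we always normalize an axial point to be the origin, with $\Omega=\{t>\phi(z)\}$ nearby and $\phi(0)=0$, $\nabla\phi(0)=0$. The horizontal gradient of $\phi(z)-t$ is
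\[
V=(V_1,V_2)=\big(\phi_x-|z|^{2m}y,\ \phi_y+|z|^{2m}x\big).
\]

\begin{definition}\label{defreg}
The domain $\Omega$ is \emph{$m$-regular} if at each axial point we can write $\phi=P+\psi$, where $P$ is a polynomial of degree less than $2m+2$ and
\[
\psi(0)=0,\qquad\nabla\psi(0)=0,\qquad |D^2\psi(z)|\le C|z|^{2m}\quad\text{for a.e.\ $z$ near $0$.}
\]
The axial point is \emph{flat} if $P=0$. Otherwise we denote by $H$ the nonzero homogeneous part of $P$ of lowest degree, and by $k$ its degree. Thus $2\le k<2m+2$.
\end{definition}

This is only a smoothness requirement. By Taylor's formula, \emph{every bounded domain with $C^\infty$ boundary is $m$-regular}, and $C^{l,\alpha}$ with $l+\alpha\ge 2m+2$ is enough. A smooth domain is $m$-admissible exactly when all its axial points are flat.

Here is the main theorem.

\begin{theorem}\label{thmU}
Let $m>0$. An $m$-regular domain $\Omega$ is uniform if and only if each of its axial points satisfies one of the following conditions:
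\begin{itemize}
\item[\rm(U1)] the point is flat;
\item[\rm(U2)] $H(z)<0$ for all $z\ne0$;
\item[\rm(U3)] after a rotation, $xH(z)>0$ whenever $x\neq0$, and there is $C>0$ such that
\begin{equation}\label{N}
|D^2\phi(z)|\le C|z|^{2m}\quad\text{for a.e.\ $z$ with $|z|<1/C$ and }V_1(z)<-C|V_2(z)|.
\end{equation}
\end{itemize}
It is NTA if and only if each axial point satisfies {\rm(U1)} or {\rm(U3)}.
\end{theorem}

Case (U1) contains the uniformity theorem for bounded domains of \cite{MM}. It extends that theorem to all real $m>0$ and to $C^{1,1}$ boundaries, with no bound on third derivatives. In case (U3), the Hessian bound of \eqref{adm} is needed only where the horizontal normal is close to one particular direction. John domains have a description of the same kind.

\begin{theorem}\label{thmJ}
Let $m>0$. For an $m$-regular domain $\Omega$ the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\Omega$ is a John domain;
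\item[\rm(ii)] $\Omega$ has the corkscrew property;
\item[\rm(iii)] at each non-flat axial point, $H$ is not positive definite and there is $C>0$ such that, for $0<|z|<1/C$ and $0<s<1/C$,
\begin{equation}\label{J}
\min_{\pm}\big\{\phi(e^{\pm is}z)-\phi(z)\pm s|z|^{2m+2}\big\}\le C\big(s\,|z\cdot\nabla\phi(z)|+s^2|z|^{2m+2}\big).
\end{equation}
\end{itemize}
\end{theorem}

Conditions \eqref{N} and \eqref{J} hold automatically if $H$ has no repeated real linear factor. For instance, for every $m>0$, the germ $\{t>x|z|^2\}$ is NTA, the germ $\{t>-|z|^2\}$ is uniform but not NTA, and the germ $\{t>xy\}$ is John but not uniform. (We attribute a property to a germ when it satisfies the corresponding condition above.) Repeated factors make the higher order terms relevant: if $m=1$, then $\{t>x^3\}$ is not even John, whereas $\{t>x^3+y^4\}$ is NTA. The next result tells how many terms are needed.

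\begin{theorem}\label{thmjet}
Let $m\in\N$ and let $\phi$ be of class $C^\infty$. Whether an axial point satisfies the conditions of Theorems~\ref{thmU} and~\ref{thmJ} depends only on the Taylor polynomial of $\phi$ of order $4m$. This order cannot be lowered: the epigraph of
\[
\phi_c(z)=x^3+|z|^{2m}xy+c\,xy^{4m-1}
\]
is NTA at the origin for $c=0$, and is not John for $c=1$.
\end{theorem}

We also consider the perimeter measure $\mu$ of $\Omega$. It is the measure on $\p\Omega$ with density $((\mathbf n\cdot X)^2+(\mathbf n\cdot Y)^2)^{1/2}$ with respect to the Euclidean surface measure $\mathcal H^2$, where $\mathbf n$ is the Euclidean unit normal. We write $|B|$ for the Lebesgue measure of a ball $B$.

\begin{theorem}\label{thmA}
Let $m>0$ and let $\Omega$ be $m$-regular. There are $C,r_0>0$ such that
\begin{equation}\label{ahl}
C^{-1}\frac{|B(p,r)|}{r}\le\mu(B(p,r))\le C\,\frac{|B(p,r)|}{r}\qquad\text{for all }p\in\p\Omega,\ 0<r\le r_0,
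\end{equation}
if and only if at each axial point
\begin{equation}\label{A}
\liminf_{z\to0}\frac{|\phi(z)|}{|z|^{2m+2}}<\infty .
\end{equation}
The upper estimate in \eqref{ahl} holds even if \eqref{A} fails.
\end{theorem}

Upper estimates for general systems of vector fields, under various assumptions on the boundary, can be found in \cite{DGN,CG06}. For smooth vector fields, the lower estimate is known on NTA domains \cite{CGN}. The main point of Theorem~\ref{thmA} is the exact condition \eqref{A}.

The proofs in \cite{MM} construct explicit curves. We argue by compactness instead, so our constants are not explicit. The idea of testing uniformity on limits of rescaled domains is due to V\"ais\"al\"a \cite{V}, and Herron \cite{He} carried it over to doubling metric spaces. Our task is to identify these limits. After a ball-box estimate in Section~\ref{secbox}, we show in Section~\ref{secgeo} that each limit is an epigraph or a vertical cylinder over a sublevel set of a polynomial, and that the polynomials have a very restricted form. Theorems~\ref{thmA}, \ref{thmJ} and~\ref{thmU} are proved in Sections~\ref{secahl}, \ref{seccone} and~\ref{secunif}. Section~\ref{secjet} contains the proof of Theorem~\ref{thmjet} and the complete classification for $m=1$.

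\section{Ball-box estimate}\label{secbox}

Let $a(z)=|z|^{2m}(y,-x)$. This field is $C^1$, with $|Da(z)|\le C|z|^{2m}$ and $\curl a=-(2m+2)|z|^{2m}$. An absolutely continuous curve $(z(s),t(s))$ is horizontal if $\dot t=a(z)\cdot\dot z$ a.e., and its length is the Euclidean length of $z(\cdot)$. The distance $d$ is the infimum of the lengths of the horizontal curves joining two points.

We denote by $D(z,r)$ the Euclidean discs, we write $\simeq$ for equality up to multiplicative constants, and we set
\[
\La(z,r)=(|z|+r)^{2m}r^2 .
\]
We have $\La(\z,s)\simeq\La(z,r)$ if $s\simeq r$ and $|\z-z|\le Cr$. Moreover,
\begin{equation}\label{area}
\int_{D(z,r)}|\z|^{2m}\,d\z\simeq\La(z,r).
\end{equation}
For $p=(z,t)$ and $r>0$ we introduce coordinates $\xi=(w,\tau)\in\R^2\times\R$ and a rescaled distance by
\[
\Phi_{p,r}(w,\tau)=\big(z+rw,\ t+r\,a(z)\cdot w+\La(z,r)\tau\big),\qquad
d_{p,r}(\xi,\xi')=\frac1r\,d\big(\Phi_{p,r}(\xi),\Phi_{p,r}(\xi')\big).
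\]
The distance $d_{p,r}$ is invariant under translations in $\tau$, and $d_{p,r}(\xi,\xi')\ge|w-w'|$.

The next lemma is a form of the ball-box theorem \cite{NSW}. For $m\ge1$ it follows from \cite{MM}, and the same method covers all $m>0$.

\begin{lemma}\label{box}
For each $R\ge1$ there is $C_R$ such that, for all $p\in\R^3$, $r>0$ and $|\xi|\le R$:
\begin{itemize}
\item[\rm(i)] if $d_{p,r}(\xi,\xi')\le R$, then $|\xi-\xi'|\le C_R\,d_{p,r}(\xi,\xi')$;
\item[\rm(ii)] if $|\xi'|\le R$, then $d_{p,r}(\xi,\xi')\le C_R|\xi-\xi'|^{1/(2m+2)}$.
\end{itemize}
In particular, $|B(p,r)|\simeq r^2\La(z,r)$.
\end{lemma}

\begin{proof}
In the new coordinates, a curve is horizontal if
\[
\dot\tau=\frac{r\,(a(z+rw)-a(z))}{\La(z,r)}\cdot\dot w,
\]
and its $d_{p,r}$-length is $\int|\dot w|$. For $|w|\le 2R+1$ this gives $|\dot\tau|\le C_R|\dot w|$, and (i) follows.

To prove (ii), we first lift the segment from $w$ to $w'$, starting at $\xi$. We arrive at a point $(w',\tau'')$ with $|\tau''-\tau'|\le C_R|\xi-\xi'|$. Next we lift the circle $\p D(w'+se_1,s)$. By Stokes' theorem and \eqref{area}, this changes $\tau$ by $\pm A(s)$, according to the orientation, where $A$ is continuous, $A(0)=0$ and
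\[
A(s)\simeq\frac{\La(z+rw',rs)}{\La(z,r)}\ge C_R^{-1}\min\{s^2,s^{2m+2}\}.
\]
Choosing $s$ with $A(s)=|\tau''-\tau'|$, we obtain (ii).

By (i) and (ii), the set $\Phi_{p,r}^{-1}(B(p,r))$ lies between two fixed Euclidean balls. The Jacobian of $\Phi_{p,r}$ is $r^2\La(z,r)$, whence the last statement.
\end{proof}

\section{Geometry of the boundary at small scales}\label{secgeo}

From now on $\Omega$ is $m$-regular. We fix $p_0=(z_0,t_0)\in\p\Omega$ and describe $\Phi_{p,r}^{-1}(\Omega)$ on bounded sets, for $p=(z,t)\in\p\Omega$ close to $p_0$ and $r$ small.

\step{Noncharacteristic points.} Write $\Omega=\{F<0\}$ near $p_0$, with $F\in C^1$ and $\nabla F\ne0$. Let $ZF=(XF,YF)$, so that $ZF(p_0)\neq0$. Since $\La(z,r)/r\to0$, the chain rule gives
\begin{equation}\label{nonchar}
\frac1r\,F\circ\Phi_{p,r}(w,\tau)\longrightarrow ZF(p_0)\cdot w\quad\text{in $C^1_{\rm loc}(\R^3)$, as $p\to p_0$ and $r\to0$.}
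\end{equation}

\step{Characteristic points.} Up to an isometry, $\Omega=\{t>\phi(z)\}$ near $p_0$. If $z_0=0$, we split $\phi=P+\psi$ as in Definition~\ref{defreg}. If $z_0\ne0$, we take $P=0$ and $\psi=\phi$. In both cases $V=\nabla\phi-a=\nabla P+E$, where $E=\nabla\psi-a$, and a.e.\ near $z_0$ we have
\begin{equation}\label{E}
|E(z)|\le C|z|^{2m+1},\qquad |D^2\psi(z)|+|DE(z)|\le C|z|^{2m}.
\end{equation}
The rescaled domain is $\{u_{z,r}(w)<\La(z,r)\tau\}$, where
\[
u_{z,r}(w)=\phi(z+rw)-\phi(z)-r\,a(z)\cdot w .
\]
We compare $u_{z,r}$ with the polynomial
\[
G_{z,r}(w)=P(z+rw)-P(z)+rE(z)\cdot w ,
\]
which satisfies $G_{z,r}(0)=0$ and $\nabla G_{z,r}(0)=rV(z)$. The difference $u_{z,r}-G_{z,r}$ equals $\psi(z+rw)-\psi(z)-r\nabla\psi(z)\cdot w$. Hence \eqref{E} gives, for $|w|\le R$,
\begin{equation}\label{approx}
|u_{z,r}-G_{z,r}|+|\nabla u_{z,r}-\nabla G_{z,r}|+|rV(z+rw)-\nabla G_{z,r}|\le C_R\,\La(z,r).
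\end{equation}
We fix a norm $\|\cdot\|$ on the polynomials of degree at most $n=\max\{1,\deg P\}$. Along sequences we abbreviate $G_j=G_{z_j,r_j}$, $\La_j=\La(z_j,r_j)$, $\Phi_j=\Phi_{p_j,r_j}$, and so on.

\begin{definition}
A nonzero polynomial $Q$ is a \emph{tangent polynomial} at a non-flat axial point if there are $z_j\to0$, $r_j\to0$ and $M_j>0$ such that
\begin{equation}\label{tangent}
G_j/M_j\to Q,\qquad M_j/\La_j\to\infty .
\end{equation}
It is \emph{lateral, with direction $\theta$,} if we can arrange in addition that $r_j/|z_j|\to0$ and $z_j/|z_j|\to\theta$.
\end{definition}

Note that $Q(0)=0$, so that $Q$ is not constant. For $w_0\in\R^2$ and $s>0$, \eqref{E} gives
\[
G_{z+rw_0,sr}(w)=G_{z,r}(w_0+sw)-G_{z,r}(w_0)+O(\La(z,r)).
\]
Therefore $Q(w_0+sw)-Q(w_0)$ is a tangent polynomial together with $Q$, and it is lateral if $Q$ is. We refer to this operation as \emph{recentering}.

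\begin{lemma}\label{blowup}
Let $p_j\in\p\Omega$ and $r_j\to0$. Pass to a subsequence with $p_j\to p_0$, and normalize $\Omega$ at $p_0$ as above. Along a further subsequence, there are continuous functions $f_j$ such that on each compact set, for large $j$,
\[
\Phi_j^{-1}(\Omega)=\{f_j<0\},\qquad\Phi_j^{-1}(\p\Omega)=\{f_j=0\},
\]
and $f_j$ converges locally uniformly to a function $f$ of one of the following types:
\begin{itemize}
\item[\rm(a)] $f=g(w)-\tau$, with $g$ continuous and $g(0)=0$;
\item[\rm(b)] $f$ is a nonzero linear function of $w$;
\item[\rm(c)] $p_0$ is a non-flat axial point and $f=Q(w)$ is a tangent polynomial at $p_0$.
\end{itemize}
Every tangent polynomial is such a limit.
\end{lemma}

\begin{proof}
If $p_0$ is noncharacteristic, \eqref{nonchar} gives (b). Let $p_0$ be characteristic. If $\|G_j\|/\La_j$ is bounded, the functions $u_j/\La_j$ vanish at $0$ and are locally equi-Lipschitz, by \eqref{approx}. Then $f_j=u_j/\La_j-\tau$ subconverges to a function of type (a). Otherwise, \eqref{tangent} holds along a subsequence with $M_j=\|G_j\|$. Whenever \eqref{tangent} holds, \eqref{approx} shows that $f_j=(u_j-\La_j\tau)/M_j\to Q$. If $P=0$, then $Q$ is linear.
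\end{proof}

To classify the tangent polynomials we use four classical facts of real algebraic geometry, for which we refer to \cite{BCR}.
\begin{itemize}
\item[(S1)] \emph{Curve selection.} If $x$ is in the closure of a semialgebraic set $A$, there is a real analytic curve $\gamma$, defined near $0\in\R$, with $\gamma(0)=x$ and $\gamma(s)\in A$ for $s>0$.
\item[(S2)] \emph{Conic structure.} If $0$ is a non-isolated point of a semialgebraic set $S\subset\R^2$, then for small $\rho$ the set $S\cap\overline{D(0,\rho)}$ is homeomorphic to the cone over $S\cap\p D(0,\rho)$. In particular, it is path connected.
\item[(S3)] A semialgebraic function of $\rho>0$ either vanishes for small $\rho$ or is asymptotic to $c\rho^\alpha$ as $\rho\to0$, for some $c\ne0$ and $\alpha\in\mathbb Q$.
\item[(S4)] A polynomial has finitely many critical values.
\end{itemize}
The following estimate is the key to the classification. Its proof is a standard type of curve selection argument, familiar from the \L ojasiewicz inequalities.

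\begin{lemma}\label{key}
Let $P$ be a polynomial on $\R^2$ and let $\e>0$. There is $C>0$ such that for $0<|z|<1/C$ we can find a unit vector $v$ with
\[
\big|v-z/|z|\big|\le\e\qquad\text{and}\qquad |z|\,|D^2P(z)v|\le C|\nabla P(z)| .
\]
\end{lemma}

\begin{proof}
Let $A$ be the set of pairs $(z,\sigma)$ with $z\ne0$ and $\sigma>0$ such that $|\nabla P(z)|<\sigma|z|\,|D^2P(z)v|$ for all unit vectors $v$ with $|v-z/|z||\le\e$. This set is semialgebraic. If the lemma fails, then $(0,0)\in\overline A$, and (S1) provides an analytic curve $(\gamma(s),\sigma(s))$ that starts at $(0,0)$ and lies in $A$ for $s>0$.

Put $\eta=\nabla P\circ\gamma$ and $v=\dot\gamma/|\dot\gamma|$. The leading terms of the power series of $\gamma$ and $\eta$ show that, for small $s>0$,
\[
\big|v-\gamma/|\gamma|\big|\le\e,\qquad|\gamma|\le2s|\dot\gamma|,\qquad s|\dot\eta|\le C|\eta| .
\]
Thus $|\eta|<\sigma|\gamma|\,|\dot\eta|/|\dot\gamma|\le2C\sigma|\eta|$. This is impossible, because $\sigma(s)\to0$.
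\end{proof}

\begin{proposition}\label{class}
At a non-flat axial point, $H$ is a tangent polynomial. Every tangent polynomial is either lateral or \emph{central}, that is, of the form $c\,(H(w_0+w)-H(w_0))$ with $c>0$ and $w_0\in\R^2$. A lateral polynomial with direction $\theta$ has the form
\begin{equation}\label{lateral}
Q(w)=h(w\cdot\theta^\perp)+b\,w\cdot\theta,
\end{equation}
where $\theta^\perp=i\theta$, $b\in\R$, and $h$ is a polynomial in one variable with $h(0)=0$. If $\nabla H(\theta)\ne0$, then $Q$ is linear.
\end{proposition}

\begin{proof}
If $z_j/r_j\to w_0$, then $\La_j\simeq r_j^{2m+2}=o(r_j^k)$, and by \eqref{E} we have $G_j/r_j^k\to H(w_0+w)-H(w_0)$. Taking $z_j=0$, we see that $H$ is tangent. We also see that $Q$ in \eqref{tangent} is central if $z_j/r_j$ has a bounded subsequence. If there is no such subsequence, $Q$ is lateral.

Assume then that $r_j/|z_j|\to0$ and $z_j/|z_j|\to\theta$. Fix $w$ and $\e$, and let $v_j$ be the vector given by Lemma~\ref{key} at $\z_j=z_j+r_jw$. Since $r_j\nabla P(\z_j)=\nabla G_j(w)-r_jE(z_j)$, we get
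\[
|D^2G_j(w)v_j|=r_j^2|D^2P(\z_j)v_j|\le C\frac{r_j}{|z_j|}\Big(|\nabla G_j(w)|+r_j|z_j|^{2m+1}\Big)
\le C\Big(\frac{r_j}{|z_j|}M_j+\La_j\Big)=o(M_j).
\]
So $D^2Q(w)v=0$ for some $v$ with $|v-\theta|\le\e$. Letting $\e\to0$, we find $D^2Q(w)\theta=0$ for all $w$. The derivative of $Q$ in the direction $\theta$ is therefore constant, which is \eqref{lateral}.

Finally, $G_j/(r_j|z_j|^{k-1})\to\nabla H(\theta)\cdot w$. If this limit is nonzero, $Q$ is a multiple of it.
\end{proof}

\section{Ahlfors property}\label{secahl}

In this section we prove Theorem~\ref{thmA}. Condition \eqref{A} enters through the following lemma, which says that the graph has no deep pits and no high peaks.

\begin{lemma}\label{pit}
Let $p_0$ be a characteristic point, and assume \eqref{A} if $p_0$ is axial. There is $K_0$ such that, for $z$ close to $z_0$ and $r$ small,
\[
\min_{|w|=1}|G_{z,r}(w)|\le K_0\,\La(z,r).
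\]
\end{lemma}

\begin{proof}
If $P=0$, then $G_{z,r}$ is linear and vanishes somewhere on the circle. So let $p_0$ be axial and non-flat. Write $G=G_{z,r}$ and $\La=\La(z,r)$, and suppose that $|G|>K\La$ on the unit circle, with $K>0$. We show that $K$ is bounded by a constant. The argument is unaffected if $(P,E)$ is replaced by $(-P,-E)$, so we may assume $G>K\La$ on the circle. Let $C_0\ge1$ be the constant of Lemma~\ref{key} for $\e=1$, and put $\kappa=1/(4C_0)$.

\step{Case 1: $r\le\kappa|z|$.} The function $G(w)-K\La|w|^2$ vanishes at $0$ and is positive on the unit circle. Hence it has a local minimum at some $w_*$ with $|w_*|<1$. At the point $\z=z+rw_*$ we have $|\z|\ge|z|/2$ and
\[
D^2P(\z)\ge\frac{2K\La}{r^2}\,I,\qquad|\nabla P(\z)|\le\frac{2K\La}{r}+C|z|^{2m+1}.
\]
Lemma~\ref{key} yields $K\La|z|/r^2\le C_0(2K\La/r+C|z|^{2m+1})$. Since $|z|^{2m}r^2\le\La$, it follows that $K\le2C_0\kappa K+C_0C$, that is, $K\le2C_0C$.

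\step{Case 2: $r>\kappa|z|$.} Let
\[
\beta(\rho)=\min_{|\z|=\rho}|P(\z)|,\qquad S=\{\z\in\R^2:|P(\z)|=\beta(|\z|)\}.
\]
The set $S$ is semialgebraic and meets every circle centered at $0$. Since $\psi=O(|z|^{2m+2})$, \eqref{A} and (S3) give $\beta(\rho)\le C\rho^{2m+2}$ for small $\rho$. By (S2) and (S4), we can fix a closed disc $D_0$ centered at $0$ in which this bound holds, $S\cap D_0$ is path connected, and $P$ vanishes at all its critical points. For small $r$, the closure of $D(z,r)$ lies in the interior of $D_0$.

By \eqref{E} we have $r|E(z)|\le Cr^{2m+2}$, and so
\[
P>P(z)+(K-C)r^{2m+2}\qquad\text{on }\p D(z,r).
\]
If $K>C$, the minimum of $P$ on $\overline{D(z,r)}$ is attained at an interior point $\z$. This point is critical, so $P(\z)=0$. Thus $\z\in S$ and $P(z)\ge0$. A path in $S\cap D_0$ from $\z$ to $\p D_0$ meets $\p D(z,r)$ at some point $\z'$, where
\[
(K-C)r^{2m+2}<P(\z')=\beta(|\z'|)\le C'r^{2m+2}.
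\]
Hence $K\le C+C'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $\mathcal C_K=\{|w|\le1,\ |\tau|\le K\}$ and
\[
I_K(p,r)=\frac{\mu(\Phi_{p,r}(\mathcal C_K))}{r\La(z,r)} .
\]
By Lemma~\ref{box}, $B(p,r)\subset\Phi_{p,r}(\mathcal C_K)\subset B(p,C_Kr)$ for large $K$, and $r\La(z,r)\simeq|B(p,r)|/r$. As $\p\Omega$ is compact, it suffices to estimate $I_K(p,r)$, with a fixed large $K$, for $p$ near a given $p_0\in\p\Omega$ and $r$ small.

\step{Step 1: noncharacteristic points.} Let $f=r^{-1}F\circ\Phi_{p,r}$. The measure $\mu$ has density $|ZF|/|\nabla F|$ with respect to $\mathcal H^2$. An affine change of variables gives
\[
I_K(p,r)=\int_{\mathcal C_K\cap\{f=0\}}\frac{|ZF|\circ\Phi_{p,r}}{|\nabla f|}\,d\mathcal H^2 .
\]
By \eqref{nonchar}, the integrand tends to $1$ and the surface $\{f=0\}$ tends in $C^1$ to a vertical plane through $0$. So $I_K$ is bounded above and below.

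\step{Step 2: upper bound at characteristic points.} Put $\La=\La(z,r)$, $g=G_{z,r}/\La$ and $W(w)=rV(z+rw)/\La$. The area formula and \eqref{approx} give
\[
I_K(p,r)=\int_{\{|w|\le1,\ |u_{z,r}|\le K\La\}}|W|\,dw,\qquad
\Big|\frac{u_{z,r}}{\La}-g\Big|+|W-\nabla g|\le C_1\quad\text{for }|w|\le1 .
\]
A line parallel to the $w_l$-axis splits into at most $n$ intervals on which $g$ is monotone. The integral of $|\p_lg|$ over its intersection with $\{|g|\le K+C_1\}$ is thus at most $2n(K+C_1)$. By Fubini's theorem, for $0<\e\le1$,
\begin{equation}\label{slice}
\int_{\{|w|\le\e,\ |u_{z,r}|\le K\La\}}|W|\,dw\le8n(K+C_1)\e+\pi C_1\e^2 .
\end{equation}
The choice $\e=1$ gives the upper estimate.

\step{Step 3: necessity of \eqref{A}.} Suppose that \eqref{A} fails, and take $p=0$. Then $u_{0,r}(w)=\phi(rw)$ and $\La=r^{2m+2}$. Given $\e>0$, for small $r$ we have $|u_{0,r}|>K\La$ on $\{\e\le|w|\le1\}$. By \eqref{slice}, $I_K(0,r)\to0$ as $r\to0$, and the lower estimate fails.

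\step{Step 4: lower bound at characteristic points.} Assume \eqref{A} if $p_0$ is axial, and let $K_1=K_0+2\pi C_1+1$. We claim that there is $c>0$ such that
\begin{equation}\label{circle}
\int_{\{|w|=s,\ |g|\le K_1\}}|W|\,d\mathcal H^1\ge c\qquad\text{for all }s\in[1/2,1].
\end{equation}
If $|g|\le K_1$ on the whole circle $\{|w|=s\}$, we use Stokes' theorem, as in \cite[Section~4]{MM}. The circulation of $W$ along the circle is $(2m+2)\La^{-1}\int_{D(z,sr)}|\z|^{2m}d\z$, which is bounded below by \eqref{area}.

Otherwise we use Lemma~\ref{pit} with radius $sr$. Since $G_{z,sr}(w)=G_{z,r}(sw)$, the circle contains a point where $|g|\le K_0$. From there we follow the circle until $|g|$ first reaches $K_1$. On this arc, $\int|W|\ge K_1-K_0-2\pi C_1=1$.

This proves \eqref{circle}. Integrating in $s$, we obtain $I_K(p,r)\ge c/2$ for $K\ge K_1+C_1$.
\end{proof}

\section{Cone property}\label{seccone}

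Let $\delta(p)=\dist(p,\R^3\setminus\Omega)$. Distances and diameters refer to $d$, and curves are only required to be continuous, as in \cite{MM}.

\begin{definition}\label{defjohn}
The domain $\Omega$ is a \emph{John domain} if there are $\lambda>0$ and $p_*\in\Omega$ such that each $p\in\Omega$ is joined to $p_*$ by a curve $\gamma:[0,1]\to\Omega$ with
\begin{equation}\label{john}
\delta(\gamma(\sigma))\ge\lambda\diam(\gamma|_{[0,\sigma]})\qquad\text{for all }\sigma\in[0,1].
\end{equation}
An open set $U$ has the \emph{corkscrew property} if there is $c>0$ such that $U\cap B(p,r)$ contains a ball of radius $cr$ whenever $p\in\p U$ and $0<r<c$.
\end{definition}

We call \emph{$(K,r)$-path} a curve of diameter at most $Kr$ along which $\delta\ge r/K$. Consider the following condition.
\begin{itemize}
\item[(P1)] There are $K,\bar r>0$ such that each $q\in\Omega$ with $r=\delta(q)<\bar r$ is joined by a $(K,r)$-path to a point where $\delta\ge2r$.
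\end{itemize}
The next lemma is the usual chaining argument, cf.~\cite{JK,V}.

\begin{lemma}\label{chain}
Assume {\rm(P1)}, and let $p\in\Omega$ and $0<s\le\bar r$. There is a curve of diameter at most $2Ks$ that joins $p$ to a point where $\delta\ge s$ and satisfies \eqref{john} with $\lambda=1/(2K^2)$. Moreover, $\Omega$ is a John domain.
\end{lemma}

\begin{proof}
If $\delta(p)\ge s$, we take the constant curve. Otherwise we apply (P1) repeatedly, stopping each path as soon as $\delta$ has doubled. This produces consecutive $(K,s_l)$-paths, with $s_l=2^l\delta(p)$, one for each $l\ge0$ with $s_l<s$. The paths of index at most $l$ have total diameter at most $2Ks_l$, and $\delta\ge s_l/K$ on the path of index $l$. This proves the first statement.

For the second, take $s=\bar r$. The compact set $\{\delta\ge\bar r\}$ lies in a compact, path connected subset of $\Omega$, in which we can continue the curve to a fixed point $p_*$.
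\end{proof}

Paths in the limit domains can be transferred to $\Omega$ as follows.

\begin{lemma}\label{transfer}
In the situation of Lemma~\ref{blowup}, let $q_j\in\Omega$ satisfy $\delta(q_j)\ge r_j$ and $d(q_j,p_j)\le Lr_j$, with $L$ fixed. Along a subsequence, there is a point $\xi\in\{f<0\}$ with the following property. For each $\xi'$ in the component of $\{f<0\}$ containing $\xi$, there is $K$ such that $q_j$ is joined to $\Phi_j(\xi')$ by a $(K,r_j)$-path for all large $j$.
\end{lemma}

\begin{proof}
By Lemma~\ref{box}(i), the points $\xi_j=\Phi_j^{-1}(q_j)$ subconverge. By Lemma~\ref{box}(ii), their limit is the center of a Euclidean ball $U$ such that $\Phi_j(U)\subset B(q_j,r_j/2)$ for large $j$. Then $f\le0$ on $U$. Since $\{f=0\}$ has empty interior, there is $\xi\in U$ with $f(\xi)<0$. The image under $\Phi_j$ of the segment $[\xi_j,\xi]$ is a $(2,r_j)$-path.

Let $\Gamma$ be a path from $\xi$ to $\xi'$ in $\{f<0\}$. For large $j$, a fixed compact neighborhood of $\Gamma$ lies in $\Phi_j^{-1}(\Omega)$. By Lemma~\ref{box}, the path $\Phi_j(\Gamma)$ has diameter at most $Cr_j$, and $\delta\ge r_j/C$ along it.
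\end{proof}

Below, local minima and maxima are not required to be strict.

\begin{proposition}\label{propJ}
The following are equivalent: $\Omega$ is a John domain; $\Omega$ has the corkscrew property; no tangent polynomial, at any non-flat axial point, has a local minimum; {\rm(P1)} holds.
\end{proposition}

\begin{proof}
By Lemma~\ref{chain}, (P1) implies the John property. We prove the three remaining implications of the cycle.

\step{Step 1.} Let $\Omega$ be John, let $p\in\p\Omega$ and let $r<\delta(p_*)$. A curve satisfying \eqref{john} from a point of $\Omega\cap B(p,r/4)$ to $p_*$ contains a point $q$ with $d(p,q)=r/2$. There $\delta(q)\ge\lambda r/4$, and the corkscrew property follows.

\step{Step 2.} Suppose that $\Omega$ has the corkscrew property and that a tangent polynomial $Q$ has a local minimum. After recentering, $Q\ge0$ on $\{|w|\le1\}$. Let $p_j$ and $r_j$ be sequences that produce $Q$ in Lemma~\ref{blowup}. Each set $\Omega\cap B(p_j,r_j)$ contains a ball of radius $cr_j$. By Lemma~\ref{box}, its preimage under $\Phi_j$ contains a Euclidean ball of fixed radius, which lies in a fixed bounded part of $\{|w|\le1\}$. In the limit, $Q\le0$ on a disc contained in $\{|w|\le1\}$. Then $Q$ vanishes on this disc, a contradiction.

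\step{Step 3.} Suppose that no tangent polynomial has a local minimum. We first check that, for each tangent polynomial $Q$, every component of $\{Q<0\}$ contains arbitrarily large discs. We use Proposition~\ref{class}.

If $Q$ is central, $\{Q<0\}$ is a translate of a set $\{H<c\}$. For $c\le0$, each component of this set is mapped into itself by the dilations $w\mapsto sw$ with $s\ge1$. For $c>0$, the set is star-shaped and contains the open cone $\{H<0\}$. This cone is nonempty because $H$ has no local minimum at $0$.

If $Q$ is as in \eqref{lateral} with $b\ne0$, then $\{Q<0\}$ is the region on one side of the graph of a polynomial. If $b=0$, the components of $\{h<0\}$ are unbounded intervals, since $h$ has no local minimum. In all cases the assertion follows.

Now assume that (P1) fails. Then there are $q_j\in\Omega$, with $r_j=\delta(q_j)\to0$, such that no $(j,r_j)$-path joins $q_j$ to $\{\delta\ge2r_j\}$. Choose $p_j\in\p\Omega$ with $d(p_j,q_j)=r_j$, and let $f$ and $\xi=(w,\tau)$ be given by Lemmas~\ref{blowup} and~\ref{transfer}. For any $\xi'=(w',\tau')$, the $d_j$-ball of center $\xi'$ and radius $2$ lies in the compact set
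\[
\overline{D(w',2)}\times[\tau'-C,\tau'+C],
\]
where $C$ depends on $w'$ but not on $\tau'$ or $j$. We can choose $\xi'$ in the component of $\xi$ so that this set lies in $\{f<0\}$. For type (a), take $w'=w$ and $\tau'$ large. For types (b) and (c), take as $w'$ the center of a large disc. Then $\delta(\Phi_j(\xi'))\ge2r_j$ for large $j$, and Lemma~\ref{transfer} gives a contradiction.
\end{proof}

It remains to express the absence of local minima in terms of $\phi$.

\begin{lemma}\label{lemJ}
At a non-flat axial point, condition \eqref{J} holds for some $C$ if and only if no lateral polynomial has a local minimum.
\end{lemma}

\begin{proof}
For $z\ne0$ and $0<s<1$, put $r=s|z|$, $\theta=z/|z|$ and $w^\pm=\theta(e^{\pm is}-1)/s$. Then $z+rw^\pm=e^{\pm is}z$ and $\La(z,r)\simeq s^2|z|^{2m+2}$. Since $a(z)=-|z|^{2m}iz$, we have
\[
u_{z,r}(w^\pm)=\phi(e^{\pm is}z)-\phi(z)\pm|z|^{2m+2}\sin s,\qquad
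\theta\cdot\nabla G_{z,r}(0)=s\,z\cdot\nabla\phi(z).
\]
In view of \eqref{approx}, condition \eqref{J} is equivalent, up to a change of the constant, to
\begin{equation}\label{JG}
\min_\pm G_{z,r}(w^\pm)\le C\big(|\theta\cdot\nabla G_{z,r}(0)|+\La(z,r)\big).
\end{equation}
Observe also that $|w^\pm\mp\theta^\perp|\le s$.

Suppose that \eqref{JG} fails with $C=j$ at $(z_j,s_j)$, where $z_j\to0$ and $s_j\to0$. With $M_j=\|G_j\|$, both terms in parentheses are $o(M_j)$. So $G_j/M_j$ subconverges to a lateral polynomial \eqref{lateral} with $b=0$ and $h(\pm1)\ge0=h(0)$. Then $h$ has a local minimum in $(-1,1)$.

Conversely, let a lateral polynomial have a local minimum. Then $b=0$, and the nonconstant polynomial $h$ has a strict local minimum. After recentering, $h(\pm1)>0$. We test \eqref{JG} at $z_j$ with $s_j=r_j/|z_j|$ and divide by $M_j$. The left-hand side tends to $\min_\pm h(\pm1)>0$ and the right-hand side tends to $0$, so \eqref{JG} fails.
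\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmJ}]
By Proposition~\ref{propJ}, (i) and (ii) are equivalent to the absence of local minima of tangent polynomials. This implies (iii), by Lemma~\ref{lemJ} and because $H$ is a tangent polynomial.

Conversely, assume (iii). By Proposition~\ref{class} and Lemma~\ref{lemJ}, we only have to show that $H$ has no local minimum. Suppose it has one, at $w_0$. Euler's identity gives $H(w_0)=0$. If $w_0=0$, then $H\ge0$ everywhere, and $H$ has another zero because it is not positive definite. In either case $H$ has a local minimum at a unit vector $\theta$ with $H(\theta)=0$.

The function $s\mapsto H(e^{is}\theta)$ is analytic and not identically zero, so we can fix a small $s>0$ with $H(e^{\pm is}\theta)>0$. We test \eqref{J} at $z=\rho\theta$, divide by $\rho^k$ and let $\rho\to0$. The result is $\min_\pm H(e^{\pm is}\theta)\le Csk|H(\theta)|=0$, a contradiction.
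\end{proof}

\section{Uniform and NTA properties}\label{secunif}

\begin{definition}\label{defunif}
The domain $\Omega$ is \emph{uniform} if there is $\lambda>0$ such that any $p,q\in\Omega$ are joined by a curve $\gamma:[0,1]\to\Omega$ with $\diam\gamma\le\lambda^{-1}d(p,q)$ and
\[
\delta(\gamma(\sigma))\ge\lambda\min\big\{\diam(\gamma|_{[0,\sigma]}),\diam(\gamma|_{[\sigma,1]})\big\}\qquad\text{for all }\sigma\in[0,1].
\]
It is \emph{NTA} if, in addition, $\R^3\setminus\overline\Omega$ has the corkscrew property.
\end{definition}

\begin{proposition}\label{propU}
The domain $\Omega$ is uniform if and only if every tangent polynomial $Q$ has no local minimum and has a connected set $\{Q<0\}$. The set $\R^3\setminus\overline\Omega$ has the corkscrew property if and only if no tangent polynomial has a local maximum.
\end{proposition}

\begin{proof}
\textit{Step 1: necessity.} Let $\Omega$ be uniform. The argument in Step~1 of Proposition~\ref{propJ} gives the corkscrew property, so no tangent polynomial has a local minimum.

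Suppose that $w'$ and $w''$ lie in different components of $\{Q<0\}$. Choose $\e>0$ so small that $Q<-\e$ at both points, and recenter at a point where $Q=-\e$. We obtain a tangent polynomial and two points, still denoted by $Q$, $w'$ and $w''$, such that $Q(w'),Q(w'')<0$ and the two points lie in different components of $\{Q<\e\}$.

Let $p_j$ and $r_j$ produce $Q$. For large $j$, the points $\Phi_j(w',0)$ and $\Phi_j(w'',0)$ belong to $\Omega$ and are at distance at most $Cr_j$. They are therefore joined in $\Omega$ by a curve of diameter at most $Cr_j/\lambda$. By Lemma~\ref{box}, the preimage of this curve under $\Phi_j$ lies in a fixed compact set. On that set, $f_j<0$ implies $Q<\e$ for large $j$. Projecting to the $w$-plane, we reach a contradiction.

\step{Step 2: sufficiency.} By Proposition~\ref{propJ}, (P1) holds. We claim that the following Harnack chain condition holds as well.
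\begin{itemize}
\item[(P2)] For each $L$ there is $K'$ such that any $q,q'$ with $\delta(q),\delta(q')\ge r>0$ and $d(q,q')\le Lr$ are joined by a $(K',r)$-path.
\end{itemize}
Suppose not. For some $L$ there are $q_j,q_j',r_j$ as in (P2) such that no $(j,r_j)$-path joins $q_j$ to $q'_j$. We have $r_j\to0$, because each set $\{\delta\ge c\}$ with $c>0$ lies in a compact, path connected subset of $\Omega$. We also have $\delta(q_j)<(L+2)r_j$ for large $j$, since otherwise a horizontal curve from $q_j$ to $q_j'$ of length less than $(L+1)r_j$ would be an $(L+1,r_j)$-path.

Let $p_j\in\p\Omega$ be a nearest point to $q_j$, and apply Lemma~\ref{blowup}. For each of the three types of limit, the set $\{f<0\}$ is connected. By Lemma~\ref{transfer}, along a subsequence $q_j$ and $q_j'$ are joined to a common point by $(K,r_j)$-paths, with $K$ fixed. This contradiction proves (P2).

Given distinct $p,q\in\Omega$, let $s=\min\{d(p,q),\bar r\}$. Lemma~\ref{chain} provides curves from $p$ and $q$ to points $p'$ and $q'$ where $\delta\ge s$. We have $d(p',q')\le Ls$ with $L=4K+1+\diam(\Omega)/\bar r$, so (P2) provides a $(K',s)$-path from $p'$ to $q'$. The concatenation of the three curves has diameter at most $(4K+K')s$. It satisfies the inequality for $\delta$ in Definition~\ref{defunif}: on the outer parts by \eqref{john}, and on the middle part because there $\delta\ge s/K'$.

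\step{Step 3: the exterior.} If a tangent polynomial has a local maximum, then Step~2 of Proposition~\ref{propJ}, with the signs reversed, shows that $\R^3\setminus\overline\Omega$ does not have the corkscrew property.

Conversely, suppose that this property fails. There are $p_j\in\p\Omega$ and $r_j\to0$ such that $B(p_j,r_j)\setminus\overline\Omega$ contains no ball of radius $r_j/j$. Let $f$ be a limit given by Lemma~\ref{blowup}. If $f$ were positive at points arbitrarily close to $0$, we could find a closed Euclidean ball $U\subset\{f>0\}$ with $\Phi_j(U)\subset B(p_j,r_j)\setminus\overline\Omega$ for large $j$. By Lemma~\ref{box}, $\Phi_j(U)$ would contain a ball of radius $cr_j$, with $c>0$ fixed. Hence $f$ has a local maximum at $0$, and it must be of type (c).
\end{proof}

The next lemma explains the role of condition \eqref{N}.

\begin{lemma}\label{lemN}
At a non-flat axial point, assume that $xH(z)>0$ whenever $x\ne0$.
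\begin{itemize}
\item[\rm(i)] If \eqref{N} holds for some $C$, then for each lateral polynomial \eqref{lateral} either $b\ne0$ or $h$ is monotone.
\item[\rm(ii)] If \eqref{N} holds for no $C$, then some lateral polynomial has a local minimum.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{E}, we may replace $D^2\phi$ with $D^2P$ in \eqref{N}. The set $\{V_1<-C|V_2|\}$ is open, so we may then also drop ``a.e.''.

\step{Proof of} (i). Let $Q$ be lateral, with $b=0$ and $h$ not monotone. Since $Q$ is not linear, Proposition~\ref{class} gives $\nabla H(\theta)=0$. Thus $H(\theta)=0$ and $\theta=\pm e_2$, so that $Q$ depends only on $w_1$. Choose $w$ with $\p_1Q(w)<0$ and $\p_1^2Q(w)\ne0$, and let $\z_j=z_j+r_jw$. By \eqref{approx} and \eqref{tangent},
\[
\frac{r_jV(\z_j)}{M_j}\to\big(\p_1Q(w),0\big),\qquad\frac{r_j^2P_{xx}(\z_j)}{M_j}\to\p_1^2Q(w),\qquad\frac{M_j}{r_j^2|\z_j|^{2m}}\to\infty .
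\]
So the points $\z_j$ violate \eqref{N} for any given $C$.

\step{Proof of} (ii). There are points $z_j\to0$ such that
\[
V_1(z_j)<-j|V_2(z_j)|,\qquad|D^2P(z_j)|/|z_j|^{2m}\to\infty ,
\]
and we may assume that $z_j/|z_j|\to\theta=(\theta_1,\theta_2)$. Since $V(z_j)/|z_j|^{k-1}\to\nabla H(\theta)$, we have $\nabla H(\theta)=-ce_1$ with $c\ge0$. Euler's identity gives $k\theta_1H(\theta)=-c\theta_1^2\le0$. Hence $\theta_1=0$ and $H(\theta)=0$.

Consider the function
\[
\chi_j(r)=G_{z_j,r}(e_1)=P(z_j+re_1)-P(z_j)+rE(z_j)\cdot e_1 .
\]
It satisfies $\chi_j(0)=0$ and $\chi_j'(0)=V_1(z_j)<0$. On the other hand, for each fixed $\eta>0$,
\[
\chi_j(\eta|z_j|)/|z_j|^k\to H(\theta+\eta e_1)>0 .
\]
So for large $j$ the function $\chi_j$ has a least positive zero $r_j$, and $r_j/|z_j|\to0$.

Let $M_j=\|G_j\|$. Then $r_j^2|D^2P(z_j)|=|D^2G_j(0)|\le CM_j$, and therefore $M_j/\La_j\to\infty$. Consequently $G_j/M_j$ subconverges to a lateral polynomial $Q$ with direction $\pm e_2$. Moreover,
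\[
|\p_2G_j(0)|=r_j|V_2(z_j)|\le\frac1j|\p_1G_j(0)|\le\frac CjM_j .
\]
Thus $b=0$ and $Q$ depends only on $w_1$. By the choice of $r_j$, we have $Q(0)=Q(e_1)=0$ and $Q(se_1)\le0$ for $0\le s\le1$. So $Q$ has a local minimum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmU}]
We apply Proposition~\ref{propU}, in which only the non-flat axial points appear. We fix one of them and use Proposition~\ref{class}.

\step{Case} (U2). By Euler's identity, $0$ is the only critical point of $H$. So all lateral polynomials are linear, and $H$ has no local minimum. Each set $\{H<c\}$ is the plane, the punctured plane, or the region outside a radial graph over the unit circle, and is therefore connected. The conditions for uniformity hold. The exterior corkscrew property fails, because $H$ has a local maximum.

\step{Case} (U3). The critical points of $H$ lie on the line $\{x=0\}$, across which $H$ changes sign. So $H$ has no local extremum. For $c>0$, the set $\{H<c\}$ is star-shaped. For $c\le0$, it equals
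\[
\big\{s\theta:\ |\theta|=1,\ \theta_1<0,\ s>(c/H(\theta))^{1/k}\big\}.
\]
In both cases it is connected. By Lemma~\ref{lemN}(i), a lateral polynomial $Q$ has no local extremum either, and $\{Q<0\}$ is a half-plane or one side of a graph. Hence the conditions for uniformity and for the exterior corkscrew property both hold.

\step{Necessity.} Let $\Omega$ be uniform and suppose that (U2) fails. Since $H$ is a tangent polynomial, the open cone $\{H<0\}$ is connected, and it is nonempty because $0$ is not a local minimum. As $H$ is not negative definite, it vanishes on a line through $0$. After a rotation, this line is $\{x=0\}$ and $\{H<0\}$ is an open sector contained in $\{x<0\}$. In particular $k$ is odd, and $\{H>0\}$ is the opposite sector. Since $H$ cannot vanish on an open set, the two sectors are half-planes. In other words, $xH>0$ for $x\ne0$. No tangent polynomial has a local minimum, so \eqref{N} holds by Lemma~\ref{lemN}(ii). This is (U3).
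\end{proof}

\section{Finite jets and examples}\label{secjet}

Lemmas~\ref{lemJ} and~\ref{lemN} show that \eqref{J}, and also \eqref{N} when $xH>0$ for $x\neq0$, hold exactly when no lateral polynomial has a local minimum. If $H$ has no repeated real linear factor, then $\nabla H\ne0$ on the unit circle and all lateral polynomials are linear. The two conditions are then automatic, as stated in the Introduction.

\begin{proof}[Proof of Theorem~\ref{thmjet}]
\textit{Step 1.} Let $\phi$ and $\tilde\phi$ have the same Taylor polynomial of order $4m$. Since $4m\ge2m+1$, they have the same $P$, which we may assume to be nonzero. Moreover $|E-\tilde E|\le C|z|^{4m}$, so that
\begin{equation}\label{jet}
\|G_{z,r}-\tilde G_{z,r}\|\le Cr|z|^{4m}\le C\La(z,r)\qquad\text{if }r\ge|z|^{2m}.
\end{equation}
Let $Q$ be a lateral polynomial for $\phi$ with a local minimum, which we place at $0$ by recentering. It suffices to show that $Q$ is also lateral for $\tilde\phi$. This follows from \eqref{jet} if the sequences in \eqref{tangent} can be chosen with $r_j\ge|z_j|^{2m}$.

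Suppose then that $r_j<r_j':=|z_j|^{2m}$, and note that $r_j'/|z_j|\to0$. For $r\le r_j'$, the terms of degree at least three in $G_{z_j,r}$ are $O(r^3)=O(\La(z_j,r))$. Hence $Q$ has degree at most two. Since $\nabla Q(0)=0$, it is a quadratic form.

Put $s_j=r_j'/r_j\ge1$ and $M_j'=s_j^2M_j$. Then $M_j'/\La(z_j,r_j')\simeq M_j/\La_j\to\infty$, and $G_{z_j,r_j'}(w)=G_j(s_jw)$. The linear part of $G_{z_j,r_j'}/M_j'$ tends to $0$, the quadratic part tends to $Q$, and the higher terms tend to $0$. So we can replace $r_j$ by $r_j'$.

\step{Step 2.} For $\phi_c$ we have $P=H=x^3$ and
\[
V_1=\big(3+2m|z|^{2m-2}y\big)x^2+c\,y^{4m-1},\qquad V_2=O(|x||z|^{2m}).
\]
If $c=0$, then $V_1\ge0$ near $0$. Condition \eqref{N} is void, and (U3) holds.

If $c=1$, take $z=(\frac12\rho^{2m-1/2},-\rho)$ with $\rho\to0^+$. Then
\[
V_1\sim-\tfrac14\rho^{4m-1},\qquad V_2=O(\rho^{4m-1/2}),\qquad P_{xx}=3\rho^{2m-1/2}.
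\]
Thus \eqref{N} fails, and so does \eqref{J}. The functions $\phi_0$ and $\phi_1$ agree to order $4m-1$.
\end{proof}

\begin{example}
Let $m=1$ and let $\phi=T_2+T_3+T_4+O(|z|^5)$ be smooth, with $T_l$ homogeneous of degree $l$. Up to rotations, the following table lists all cases. Here $c>0$, and $T_2=0$ in the last five rows.
\begin{center}
\begin{tabular}{l|cccc}
 & John & uniform & NTA & Ahlfors\\ \hline
$T_2$ positive definite & no & no & no & no\\
$T_2$ negative definite & yes & yes & no & no\\
$T_2$ indefinite & yes & no & no & yes\\
$T_2=cx^2$ & no & no & no & yes\\
$T_2=-cx^2$ & yes & no & no & yes\\ \hline
$T_3=0$ & yes & yes & yes & yes\\
$T_3$ has a pair of nonreal factors & yes & yes & yes & yes\\
$T_3$ has three distinct real factors & yes & no & no & yes\\
$T_3$ has a double and a simple factor & no & no & no & yes\\
$T_3=cx^3$ & $(*)$ & $(*)$ & $(*)$ & yes
\end{tabular}
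\end{center}
If $\alpha$ and $\beta$ are the coefficients of $xy^3$ and $y^4$ in $T_4$, the entry $(*)$ means ``yes if and only if $\alpha=1$ or $\beta\ne0$''.

For the last column, observe that unless $T_2$ is definite, either $\phi$ changes sign on every small circle or $\phi(0,y)=O(y^4)$. The other entries follow directly from our theorems when the point is flat or $H$ has no repeated real factor. In the fourth and ninth rows, $H$ has a local minimum. In the fifth row, $\{H<0\}$ is disconnected. Also $P_{xx}<0$ near $0$, so the nonlinear lateral polynomials, whose direction is $\pm e_2$, are concave in $w_1$ and have no local minimum.

In the last row we have to check \eqref{N}, with
\[
V_1=3cx^2+(\alpha-1)y^3+O(|x||z|^2+|z|^4),\qquad V_2=4\beta y^3+O(|x||z|^2+|z|^4).
\]
Where $V_1<0$, we have $|x|\le C|y|^{3/2}$ and $|V_1|\le C|y|^3$. If $\beta\ne0$, then $|V_2|\simeq|y|^3$ there, and \eqref{N} is void for large $C$. If $\alpha=1$, then $V_1<0$ forces $|x|\le C|z|^2$, and so $|D^2\phi|\le C|z|^2$. If $\beta=0$ and $\alpha\ne1$, consider the curve $6cx^2=(1-\alpha)y^3$. Along it, $-V_1\simeq|y|^3$, $V_2=O(|y|^{7/2})$ and $|\phi_{xx}|\simeq|y|^{3/2}$, so \eqref{N} fails.
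\end{example}

\end{document}
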